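\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\sender}{\ensuremath{\mathcal{S}}}
\newcommand{\receiver}{\ensuremath{\mathcal{R}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sv}{\xi}
\newcommand{\rv}{\varrho}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Short Proofs for Persuasion with Limited Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian persuasion with limited communication, an informed sender uses one of $k$ signals to influence a receiver's choice among $n$ actions. Gradwohl, Hahn, Hoefer and Smorodinsky characterized an optimal scheme for symmetric instances and showed how to compute it in polynomial time. They also approximated the optimum in a class of independent instances.

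We give short, self-contained proofs of these results. For symmetric instances, a single inequality bounds the value of every scheme, and a mixture of two rankings of the types attains the bound. This yields the characterization and the algorithm together, without a revelation principle, a duality theorem or a linear program. For independent instances, one vertex of one linear program replaces submodular maximization and a knapsack approximation scheme. The resulting ratio $1-(1-1/k)^{k-1}$ exceeds both original guarantees for every $k\ge2$.
\end{abstract}

\section{Introduction}

Advice is usually brief. A broker or a comparison site knows far more about the available options than its client does, but can pass on only a little of that knowledge. The adviser also has a stake in the decision, and the client takes this into account. Bayesian persuasion~\cite{KG11} models the situation as a game in which a \emph{sender} $\sender$ commits to a rule for turning his information into a signal, and a \emph{receiver} $\receiver$ sees the signal and picks an action.

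As an example, take a broker with four flats whose (tenant, broker) utilities are $(-1,3)$, $(1,1)$, $(0,0)$ and $(0,0)$. From the tenant's point of view, the flats are assigned to four addresses uniformly at random. The broker may send one of two messages. The tenant can secure expected utility $0$ by ignoring him, so his expected utility is at most the expected \emph{sum} of their utilities. This sum is $2$ for two of the flats and $0$ for the others. Two messages lead the tenant to at most two addresses, and any two addresses contain a flat of sum $2$ with probability $5/6$. So the broker earns at most $5/3$. He attains this by comparing the first two addresses and naming the one with the larger sum, breaking ties with a fair coin. After either message every address is worth $0$ to the tenant, and she complies.

For general instances with a bounded number of signals, even a constant-factor approximation is \textsf{NP}-hard~\cite{DKQ16}. Gradwohl, Hahn, Hoefer and Smorodinsky~\cite{GHHS} identified two tractable classes, one defined by symmetry and one by independence. We show that the reasoning of the example, with a weighted sum in place of the sum, solves every symmetric instance. The independent class has a similarly short treatment.

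\paragraph{Results and Contribution}
In Section~\ref{sec:char} we prove the main characterization, Theorem~1 of~\cite{GHHS}: in every symmetric instance, some optimal scheme selects points of one common slope on all Pareto frontiers. The proof constructs the scheme. In Section~\ref{sec:compute} we observe that the construction runs in polynomial time in the prophet-secretary and $d$-random-order scenarios, which is their Theorem~2.

In Section~\ref{sec:independent} we treat the $\rv_E$-optimal independent instances of~\cite{GHHS}. One algorithm achieves ratio $1-(1-1/k)^{k-1}$, which implies both their Theorem~3 and their Theorem~4. For $k=2$ the ratio rises from $3/8$ to $1/2$, and the limit $1-1/e$ is reached without an accuracy parameter. Throughout, statement numbers and comparisons refer to the arXiv version of~\cite{GHHS}.

\paragraph{Techniques}
The original proof for symmetric instances first reduces to direct schemes on the first $k$ actions. It then repeatedly moves pairs of points along their Pareto frontiers until all slopes agree. The algorithm is a separate development, with probabilities for frontier segments and for frontier vertices, a linear program for each slope, and an adjustment for collinear types.

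We never modify or analyze an unknown optimal scheme. Instead we bound all schemes at once, as in the example, and exhibit one that meets the bound. It ranks the types by a weighted sum of the two utilities. Evaluating a ranking requires only the probability that the first $k$ types all lie in a given set, and this has a closed form.

For independent instances, the original proof selects actions by maximizing a submodular function. Its stronger guarantee adds a discretization, a guessed marginal profit and a knapsack-type dynamic program. We put the selection into the linear relaxation, where a vertex leaves at most two candidate sets. We also reserve one signal on which $\receiver$ simply takes her best response. This removes the distinguished default action and the water-filling argument needed to make it persuasive.

\paragraph{Related Literature}
Dughmi and Xu~\cite{DX16} solved the IID case with unrestricted signals, and introduced symmetric schemes for this purpose. The closest earlier work on the symmetric side is by Dughmi, Niazadeh, Psomas and Weinberg~\cite{DNPW19}. For $k=n$, they show that an optimal scheme maximizes a weighted sum of the two utilities, with the least weight on $\receiver$ that makes it persuasive. The weighted-sum rule and the threshold used below are theirs. So is the criterion in Lemma~\ref{lem:persuasive}, which appears for $k<n$ in~\cite{GHHS}; we include its proof.

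Theirs is the shortest earlier route to the characterization that we know. It passes through the revelation principle, strong duality for the program with $n(n-1)$ incentive constraints, and symmetrization of primal and dual solutions. Covering $k<n$ takes an additional reduction to $k$ actions. Our Lemma~\ref{lem:upper} and the explicit construction replace all of these steps. That lemma is weak Lagrangian duality, applied directly to the receiver's response to an arbitrary scheme.

On the independent side, the ex-ante constraints and the scan with independent coins come from Hahn, Hoefer and Smorodinsky~\cite{HHS20} and from~\cite{GHHS}. Dughmi and Xu~\cite{DX16} had used independent signals to obtain $1-1/e$ in the IID case. Selection variables with at most two fractional entries are known from cardinality-constrained knapsack~\cite{CKPP00}. Epstein and Ma~\cite{EM24} use them for stochastic probing, in a program that resembles ours but has no incentive constraints, and we follow their approach to rounding. The estimate in Lemma~\ref{lem:round} is the standard correlation-gap calculation from sequential pricing~\cite{CHMS10,Yan11}. Our contribution there is to combine these tools with the reserved signal.

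\section{Model}

\paragraph{Signaling with Limited Messages}
We use the model of~\cite{GHHS}. Each action $i\in[n]=\{1,\dots,n\}$ has a random type $\theta_i$ from a finite set, and the state $(\theta_1,\dots,\theta_n)$ has a commonly known distribution. Taking an action of type $t$ gives $\rv(t)$ to $\receiver$ and $\sv(t)$ to $\sender$. A \emph{scheme} $\varphi$ is a randomized map from states to at most $k$ signals, where $2\le k\le n$. Knowing $\varphi$ and the signal, $\receiver$ takes an action of maximum conditional expected utility. She breaks ties in favor of $\sender$, and then by a fixed rule. The resulting expected utilities are $u_\receiver(\varphi)$ and $u_\sender(\varphi)$, and $\opt_k$ is the optimal value of $u_\sender$. In algorithmic statements all input numbers are rational.

Let $\rv_E=\max_i\E[\rv(\theta_i)]$. Subtracting a constant from $\rv$ does not affect the game, so \emph{we normalize $\rv_E=0$ throughout}. Since $\receiver$ may ignore the signal, $u_\receiver(\varphi)\ge0$ for every scheme.

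\paragraph{Symmetric Instances}
An instance is \emph{symmetric} if the distribution of the state is invariant under permutations of the actions. Then $\E[\rv(\theta_i)]=0$ for every $i$. In the \emph{prophet-secretary} scenario, one type is drawn independently from each of $n$ given distributions $q^1,\dots,q^n$. In the \emph{$d$-random-order} scenario, one of $d$ given vectors of $n$ types is drawn, vector $h$ with probability $q_h$. In both scenarios the $n$ types are then assigned to the actions in uniformly random order.

\paragraph{Independent Instances}
An instance is \emph{independent} if $\theta_1,\dots,\theta_n$ are independent. Action $i$ has its $j$-th type with probability $q_{ij}>0$, and the utilities of this type are $\rv_{ij}$ and $\sv_{ij}$.

\paragraph{Direct and Persuasive}
A scheme is \emph{direct} if its signal is a recommended action $I$. For such a scheme, let
\[
v_\receiver(\varphi)=\E[\rv(\theta_I)]\qquad\text{and}\qquad v_\sender(\varphi)=\E[\sv(\theta_I)]
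\]
be the utilities when the recommendation is followed. The scheme is \emph{persuasive} if following is always a best response. In that case $u_\sender(\varphi)\ge v_\sender(\varphi)$, by the tie-breaking rule.

\section{Symmetric Instances}

\subsection{Characterization of Optimal Schemes}
\label{sec:char}

View a type $t$ as the point $(\rv(t),\sv(t))$. Let $C$ be the set of types of the first $k$ actions, and let $q_C$ be its probability. We consider only sets with $q_C>0$. A \emph{point collection} $\calP$ chooses a point $p(C)$ in the convex hull of each $C$. Its utilities are $(u_\receiver(\calP),u_\sender(\calP))=\sum_Cq_C\,p(C)$. For a direct scheme that recommends actions in $[k]$, the \emph{recommendation points} $\E[(\rv(\theta_I),\sv(\theta_I))\mid C]$ form such a collection.

\begin{definition}[\cite{GHHS}]
Let $s\in[-\infty,0]$. A point collection $\calP$ is \emph{$s$-Pareto} if $u_\receiver(\calP)\ge\rv_E$ and every $p(C)$ is a point at which a line of slope $s$ is tangent to the Pareto frontier of the convex hull of $C$.
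\end{definition}

For $\lambda\ge0$, define the \emph{weight} of a type and the expected maximum weight by
\[
w_\lambda(t)=\sv(t)+\lambda\rv(t)\qquad\text{and}\qquad U(\lambda)=\E\Big[\max_{i\in[k]}w_\lambda(\theta_i)\Big].
\]
Tangency at slope $-\lambda$ means that the point maximizes the weight $w_\lambda$ over the convex hull.

\begin{theorem}[{\cite[Theorem 1]{GHHS}}]
\label{thm:char}
Every symmetric instance has an optimal scheme that is direct and persuasive, and whose recommendation points maximize the sender's utility among all $s$-Pareto point collections, over all $s\le0$. Moreover, $\opt_k=\min_{\lambda\ge0}U(\lambda)$.
\end{theorem}

The proof consists of an upper bound, a test for persuasiveness, and a construction.

\begin{lemma}
\label{lem:upper}
Let $\lambda\ge0$. Every scheme with $k$ signals, and every point collection with $u_\receiver\ge0$, gives $\sender$ at most $U(\lambda)$.
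\end{lemma}

\begin{proof}
Under a scheme, $\receiver$ takes one action per signal, so her choice always lies in a fixed set $K$ of $k$ actions. Using $u_\receiver\ge0$ and then symmetry,
\[
u_\sender\;\le\;u_\sender+\lambda u_\receiver\;\le\;\E\Big[\max_{i\in K}w_\lambda(\theta_i)\Big]\;=\;U(\lambda).
\]
For a point collection the same chain holds with $K=[k]$, because the weight of $p(C)$ is at most the maximum weight in $C$.
\end{proof}

Call a direct scheme \emph{symmetric} if it recommends only actions in $[k]$, and permuting the types of these actions permutes the recommendation probabilities accordingly.

\begin{lemma}
\label{lem:persuasive}
A symmetric scheme with $v_\receiver\ge0$ is persuasive.
\end{lemma}

\begin{proof}
Consider the $k\times n$ matrix with entries $a_{ih}=\E[\rv(\theta_h)\,\ind\{I=i\}]$. Column $h$ sums to $\E[\rv(\theta_h)]=0$. Relabeling the first $k$ actions does not change the joint distribution of state and recommendation. Hence all diagonal entries equal $v_\receiver/k\ge0$, and within each column all off-diagonal entries are equal. As the column sums to $0$, these entries are at most $0$. (For $h>k$ they make up the whole column.) Thus $a_{ii}\ge0\ge a_{ih}$ for all $h\ne i$, so $i$ is a best response to recommendation $i$.
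\end{proof}

Call a symmetric scheme \emph{$\lambda$-greedy} if it always recommends an action of maximum weight $w_\lambda$ among the first $k$. Such a scheme satisfies $v_\sender+\lambda v_\receiver=U(\lambda)$.

\begin{lemma}
\label{lem:sweep}
There are $\lambda^*\ge0$ and a $\lambda^*$-greedy scheme $\varphi^*$ with $v_\receiver(\varphi^*)\ge0$ and $\lambda^*v_\receiver(\varphi^*)=0$.
\end{lemma}

\begin{proof}
Each type defines a line $\lambda\mapsto w_\lambda(t)$. Let $\lambda_1<\dots<\lambda_L$ be the positive values at which two different lines cross, and set $\lambda_0=0$ and $\lambda_{L+1}=\infty$. For $j=0,\dots,L$, pick $\mu_j\in(\lambda_j,\lambda_{j+1})$. Let $\varphi_j$ recommend a uniformly random maximizer of $w_{\mu_j}$ among the first $k$ actions, and let $r_j=v_\receiver(\varphi_j)$. The order of the lines is constant on $(\lambda_j,\lambda_{j+1})$. So $\varphi_j$ is $\lambda$-greedy throughout this interval and, by continuity, at its finite endpoints.

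The scheme $\varphi_L$ is $\lambda$-greedy for arbitrarily large $\lambda$, so it maximizes $\rv$ among the first $k$ actions. Hence $r_L\ge\E[\rv(\theta_1)]=0$. Let $j$ be the first index with $r_j\ge0$, and put $\lambda^*=\lambda_j$. If $j=0$, take $\varphi^*=\varphi_0$. Otherwise $r_{j-1}<0\le r_j$, and both $\varphi_{j-1}$ and $\varphi_j$ are $\lambda^*$-greedy. Let $\varphi^*$ privately choose $\varphi_{j-1}$ with probability $r_j/(r_j-r_{j-1})$, and $\varphi_j$ otherwise. Then $v_\receiver(\varphi^*)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The scheme $\varphi^*$ is persuasive by Lemma~\ref{lem:persuasive}, so
\[
u_\sender(\varphi^*)\;\ge\;v_\sender(\varphi^*)\;=\;v_\sender(\varphi^*)+\lambda^*v_\receiver(\varphi^*)\;=\;U(\lambda^*).
\]
By Lemma~\ref{lem:upper}, equality holds, $\varphi^*$ is optimal, and $\lambda^*$ minimizes $U$.

Each recommendation point is an average of points of $C$ with maximum weight $w_{\lambda^*}$, so it is a point of tangency for slope $-\lambda^*$. It is undominated, since $\varphi^*$ is greedy for a positive parameter, namely $\lambda^*$ or $\mu_0$. The recommendation points therefore form a $(-\lambda^*)$-Pareto collection of sender utility $U(\lambda^*)$. By Lemma~\ref{lem:upper}, no $s$-Pareto collection does better.
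\end{proof}

\subsection{Efficient Computation of Optimal Schemes}
\label{sec:compute}

The proof of Lemma~\ref{lem:sweep} is already an algorithm, provided we can evaluate the numbers $r_j$. For a set $T$ of types, let $F(T)=\Pr[\theta_1,\dots,\theta_k\in T]$.

\begin{proposition}
\label{prop:oracle}
In a symmetric instance with $m$ types, an optimal direct and persuasive scheme can be computed with $O(m^3)$ evaluations of $F$ and polynomial additional time.
\end{proposition}

\begin{proof}
There are $L\le\binom m2$ crossings. For each $j$, list the types as $t_1,\dots,t_m$ by non-decreasing $w_{\mu_j}$, and let $T_\ell=\{t_1,\dots,t_\ell\}$. With probability $F(T_\ell)-F(T_{\ell-1})$, the last listed type that occurs among the first $k$ actions is $t_\ell$. The type recommended by $\varphi_j$ then has the same weight as $t_\ell$. It also has the same utilities, because $\mu_j$ is not a crossing. Hence
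\[
r_j=\sum_{\ell=1}^m\rv(t_\ell)\big(F(T_\ell)-F(T_{\ell-1})\big).
\]
These numbers determine $\varphi^*$, which is described by at most two rankings and one probability.
\end{proof}

The probability oracle of~\cite{GHHS} can be used in place of $F$. Its single-point queries at slope $-\mu_j$ give the distribution of the point recommended by $\varphi_j$, and hence $r_j$.

\begin{theorem}[{\cite[Theorem 2]{GHHS}}]
In the prophet-secretary and $d$-random-order scenarios, there is a polynomial-time algorithm that finds an optimal scheme with $k$ signals.
\end{theorem}

\begin{proof}
In both scenarios the first $k$ actions receive a uniformly random $k$-subset of the $n$ draws. In the prophet-secretary scenario this gives
\[
F(T)=\binom nk^{-1}\cdot\Big(\text{coefficient of $X^k$ in }\prod_{i=1}^n\big(1+q^i(T)X\big)\Big).
\]
In the $d$-random-order scenario, if $n_h(T)$ entries of vector $h$ lie in $T$, it gives
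\[
F(T)=\binom nk^{-1}\sum_{h=1}^dq_h\binom{n_h(T)}k.
\]
Both expressions can be evaluated exactly in polynomial time, the first by multiplying in one factor at a time. Proposition~\ref{prop:oracle} applies.
\end{proof}

\section{Independent Instances}
\label{sec:independent}

Following~\cite{GHHS}, an instance is \emph{$\rv_E$-optimal} if some optimal scheme with $k$ signals gives $\receiver$ conditional expected utility at least $\rv_E=0$ after each signal. This holds, for example, if some action pays her $\rv_E$ with certainty. In this section $\sv\ge0$. That assumption is implicit in~\cite{GHHS}, and the multiplicative guarantees fail without it (take $\sv\equiv-1$).

\begin{theorem}
\label{thm:independent}
Let $\gamma_k=1-(1-1/k)^{k-1}$. For every $\rv_E$-optimal independent instance and every $k\ge2$, one can compute in polynomial time a direct and persuasive scheme $\varphi$ with at most $k$ signals such that $u_\sender(\varphi)\ge\gamma_k\cdot\opt_k$.
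\end{theorem}

Write $a=1-1/k$. The ratios in Theorems~3 and~4 of~\cite{GHHS} are $(1-a^k)\gamma_k$ and $(1-\varepsilon)\,a(1-a^k)$. The first is clearly smaller than $\gamma_k$. So is the second, because
\[
\gamma_k-a(1-a^k)=(1-a)\big(1-a^{k-1}(1+a)\big)>0,
\]
where we use $a^{-(k-1)}=(1+\frac1{k-1})^{k-1}\ge2$. Thus Theorem~\ref{thm:independent} implies both results.

\subsection{Choosing the Actions}

We select $k-1$ actions and keep one signal in reserve. In the following program, $y_i$ is the extent to which action $i$ is selected, and $x_{ij}$ is the probability mass on its $j$-th type.
\begin{equation}
\label{eq:lp}
\begin{aligned}
\text{Max.}\quad&\sum_{i,j}x_{ij}\sv_{ij}\\
\text{s.t.}\quad&\sum_iy_i=k-1,\qquad\sum_{i,j}x_{ij}\le\frac{k-1}k,\\
&\sum_jx_{ij}\rv_{ij}\ge0,\qquad 0\le y_i\le1&&\text{for all }i,\\
&0\le x_{ij}\le q_{ij}y_i&&\text{for all }i,j.
\end{aligned}
\end{equation}

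\begin{lemma}
\label{lem:lp}
The optimal value $Z$ of~\eqref{eq:lp} is at least $\frac{k-1}k\opt_k$. At every vertex, either $y$ is integral, or it has exactly two fractional entries and these sum to $1$.
\end{lemma}

\begin{proof}
Take an optimal scheme that witnesses $\rv_E$-optimality, and a set $K$ of $k$ actions containing all responses of $\receiver$. Let $y$ be the indicator vector of $K$. Let $x_{ij}$ be the probability that $\receiver$ takes action $i$ and this action has its $j$-th type. Then $\sum_iy_i=k$ and $\sum_{i,j}x_{ij}=1$, the constraints in the last two rows hold, and the objective equals $\opt_k$. Multiplying $(x,y)$ by $\frac{k-1}k$ gives a feasible solution.

Now suppose that a feasible point has three fractional entries $y_i$. Some nonzero vector $\delta$ supported on these three actions solves the two equations $\sum_i\delta_iy_i=0$ and $\sum_i\delta_i\sum_jx_{ij}=0$. Multiply all variables of each action $i$ by $1+\eta\delta_i$. This changes the point and preserves feasibility for small $\eta$ of either sign, so the point is not a vertex. The claim follows because $\sum_iy_i$ is an integer.
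\end{proof}

Fix an optimal vertex $(x,y)$. An optimal vertex of a feasible rational linear program with a bounded feasible region can be found in polynomial time~\cite{GLS88}. Partition the support of $y$ into $k-1$ \emph{slots}: each action with $y_i=1$ forms a slot, and the fractional pair, if present, forms one more. A \emph{candidate set} contains one action from each slot. There are at most two candidate sets.

\subsection{Computing the Signal}

For an action $i$ with $y_i>0$ and realized type $j$, toss an independent coin and declare $i$ \emph{active} with probability $x_{ij}/(q_{ij}y_i)$. Thus $i$ is active and of type $j$ with probability $x_{ij}/y_i$. Let $z_i$ be the probability that $i$ is active, and let $c_i=\E[\sv(\theta_i)\mid i\text{ active}]$, with $c_i=0$ if $z_i=0$. Then
\begin{equation}
\label{eq:mass}
\sum_iy_iz_i\le\frac{k-1}k\qquad\text{and}\qquad\sum_iy_iz_ic_i=Z.
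\end{equation}
For a candidate set $S$, the scheme $\varphi_S$ scans $S$ in a fixed order of non-increasing $c_i$ and recommends the first active action. If none is active, it recommends an action in $[n]$ that is best for $\receiver$ conditional on that event. This uses at most $k$ signals.

\begin{lemma}
\label{lem:scan}
The scheme $\varphi_S$ is persuasive, and $u_\sender(\varphi_S)\ge V(S):=\E\big[\max_{i\in S}c_i\,\ind\{i\text{ active}\}\big]$.
\end{lemma}

\begin{proof}
Every action has prior mean at most $0$ for $\receiver$. By~\eqref{eq:lp}, its mean given that it is active is at least $0$. So its mean given that it is inactive is at most $0$.

Condition on the scan stopping at $i$. By independence, this conditions action $i$ on being active and the earlier actions on being inactive, and it leaves all others at their priors. So $i$ is a best response, and it gives $\sender$ conditional utility $c_i$. If no action is active, the recommendation is a best response by definition and gives $\sender$ at least $0$. Should that recommendation lie in $S$, it is a best response to each of two disjoint events, and hence to their union. The bound follows because the first active action has the largest $c_i$ among the active ones.
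\end{proof}

\begin{lemma}
\label{lem:round}
Some candidate set satisfies $V(S)\ge\gamma_k\cdot\frac k{k-1}\cdot Z$.
\end{lemma}

\begin{proof}
Draw $S$ at random, choosing action $i$ from its slot with probability $y_i$. Fix $\tau\ge0$. Slot $B$ contributes an active action with $c_i>\tau$ with probability $p_B=\sum_{i\in B:\,c_i>\tau}y_iz_i$, independently of the other slots. Let $p(\tau)=\sum_Bp_B$, which is at most $\frac{k-1}k$ by~\eqref{eq:mass}. The probability that some slot contributes such an action is
\[
1-\prod_B(1-p_B)\;\ge\;1-\Big(1-\frac{p(\tau)}{k-1}\Big)^{k-1}\;\ge\;\gamma_k\cdot\frac k{k-1}\cdot p(\tau).
\]
The first step is the AM--GM inequality. The second holds because the middle term is concave in $p(\tau)$, vanishes at $0$, and equals $\gamma_k$ at $\frac{k-1}k$. Now integrate over $\tau\ge0$. The left side gives $\E[V(S)]$, and $\int_0^\infty p(\tau)\,d\tau=Z$ by~\eqref{eq:mass}.
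\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
For each of the at most two candidate sets, with scan order $i_1,\dots,i_{k-1}$, compute
\[
V(S)=\sum_{\ell=1}^{k-1}c_{i_\ell}z_{i_\ell}\prod_{h<\ell}(1-z_{i_h}).
\]
Output $\varphi_S$ for the better set. Its default recommendation is found by comparing $\E[\rv(\theta_i)\mid i\text{ inactive}]$ for $i\in S$ with the prior means of the other actions. (No default is needed if some $i\in S$ has $z_i=1$.) All steps take polynomial time. The scheme is persuasive by Lemma~\ref{lem:scan}, and Lemmas~\ref{lem:lp}--\ref{lem:round} give
\[
u_\sender(\varphi_S)\;\ge\;V(S)\;\ge\;\gamma_k\cdot\frac k{k-1}\cdot Z\;\ge\;\gamma_k\cdot\opt_k.\qedhere
\]
\end{proof}

\end{document}
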